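\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\M}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dist}{\operatorname{dist}}

\title{Derivatives of the multipliers on the bifurcation locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a quadratic polynomial $z^2+c$, let $\cY_c$ be the closure of the set of logarithmic derivatives, with respect to $c$, of the multipliers of its repelling periodic orbits, each divided by the period. Firsova and Gorbovickis asked whether $\cY_c$ is unbounded for every $c$ on the boundary of the Mandelbrot set. We show that it is not: $\cY_c$ is bounded at every satellite parabolic parameter. On the other hand, $\cY_c$ is unbounded at every summable parameter, and it is the whole plane if the critical point is also recurrent. Thus $\cY_c=\bbC$ for almost every point of the boundary with respect to harmonic measure, and these points lie in the interior of the accumulation set of critical points of the multipliers. For a geometrically finite rational map in an arbitrary holomorphic family, we give a necessary and sufficient condition for the corresponding set to be bounded.
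\end{abstract}
\maketitle

\section{Introduction}

Let
$$
f_c(z)=z^2+c,\qquad c\in\bbC,
$$
be the quadratic family, and let $\M$ be the Mandelbrot set. The multiplier of a repelling periodic orbit $\cO$ of period $|\cO|$ is a locally analytic function $\rho_\cO$ of the parameter. Following Firsova and Gorbovickis~\cite{FG}, we put
\begin{equation}\label{def_eq}
\nu_\cO(c):=\frac{\rho_\cO'(c)}{|\cO|\,\rho_\cO(c)},\qquad
\cY_c:=\overline{\{\nu_\cO(c)\mid \cO\text{ is repelling for }f_c\}}.
\end{equation}
The set $\cY_c$ records how the Lyapunov exponents of the periodic orbits respond, to first order, to a perturbation of the map.

These sets govern the location of the critical points of the multipliers, which are of interest because they obstruct the extension of the Riemann maps of hyperbolic components~\cite{Levin09,BG}. Let $\cX$ be the set on which these critical points accumulate as the period tends to infinity.

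\begin{theorem}\cite[Theorems A and B]{FG}\label{FG_theorem}
The set $\cY_c$ is convex for $c\neq-2$ and bounded for $c\notin\M$. The set $\cX$ consists of $\M$ and of those $c\notin\M$ for which $0\in\cY_c$.
\end{theorem}

Boundedness comes from a normal family argument, which is available at every $c\notin\partial\M$ and at no $c\in\partial\M$. Question~4 of~\cite{FG} asks for the geometry of $\cY_c$ when $c\in\partial\M$, and whether this set is then always unbounded. A positive answer would mean that every bifurcation can be detected from the first derivatives of the multipliers at a single parameter.

A parabolic parameter is called \textit{primitive} if the multiplier of its parabolic orbit equals $1$, and \textit{satellite} otherwise. A parameter $c\in\M$ is \textit{summable} if
$$
\sum_{j=0}^\infty\frac1{|(f_c^{j})'(c)|}<\infty .
$$
Our first result answers the second part of the question in the negative, and determines $\cY_c$ at typical points of $\partial\M$.

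\begin{thmx}\label{thm_A}
The following holds in the quadratic family:
\begin{enumerate}[(i)]
\item\label{A1} If $c$ is parabolic, then $\cY_c$ is bounded if and only if $c$ is satellite.
\item\label{A2} If $c$ is summable, then $\cY_c$ is unbounded.
\item\label{A3} If $c$ is summable and the critical point is recurrent, then $\cY_c=\bbC$.
\end{enumerate}
\end{thmx}

In particular, $\cY_c$ is bounded on a dense subset of $\partial\M$, which contains $c=-3/4$. By Ma\~n\'e's theorem~\cite{Mane}, a parameter $c\in\partial\M$ with a non-recurrent critical point is either parabolic or summable. So among these parameters, the satellite parabolic ones are exactly those with bounded $\cY_c$.

Part~\ref{A3} shows that the boundary of $\cX$ rarely touches the Mandelbrot set.

\begin{corollary}\label{typical_cor}
The set of $c\in\partial\M$ with $\cY_c=\bbC$ has full harmonic measure, is residual in $\partial\M$, and lies in the interior of $\cX$. Consequently, $\M\cap\partial\cX$ is a nowhere dense subset of $\partial\M$ of harmonic measure zero.
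\end{corollary}

\begin{proof}
For almost every $c$ with respect to harmonic measure, $|(f_c^j)'(c)|$ grows exponentially~\cite{GS00,Smirnov}, and the critical orbit is dense in the Julia set (see~\cite{Smirnov,GS15}). So Theorem~\ref{thm_A} gives $\cY_c=\bbC$ almost everywhere, and hence on a dense subset of $\partial\M$.

Let $E_R$ be the set of $c$ for which the convex hull of finitely many numbers $\nu_\cO(c)$, with $\cO$ repelling, contains $\{|w|\le R\}$ in its interior. This set is open and contains every $c$ with $\cY_c=\bbC$. By convexity, $\cY_c=\bbC$ on $\bigcap_{R=1}^\infty E_R\setminus\{-2\}$, which is residual in $\partial\M$. Theorem~\ref{FG_theorem} gives $E_1\cup\M\subset\cX$, and the remaining statements follow.
\end{proof}

Part~\ref{A1} of Theorem~\ref{thm_A} is a case of a criterion that holds in every degree. Let $\{f_\lambda\}$ be a holomorphic family of rational maps of degree at least $2$, parameterized by a domain in $\bbC$, and define $\cY_\lambda$ as in~\eqref{def_eq}. A rational map is \textit{geometrically finite} if all critical points in its Julia set have finite orbits. We write $\deg_s$ for the local degree at $s$.

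\begin{thmx}\label{thm_B}
Suppose that $f=f_{\lambda_0}$ is geometrically finite. Then $\cY_{\lambda_0}$ is bounded if and only if the following two conditions hold:
\begin{enumerate}[(a)]
\item\label{B1} If $b$ has exact period $p$ and $(f^p)'(b)=1$, then $\partial_\lambda f_\lambda^p(b)|_{\lambda_0}=0$.
\item\label{B2} If $s$ is a critical point and $b=f^r(s)$ is a repelling periodic point, with continuation $b(\lambda)$, then in local charts the function
$$
z\mapsto\partial_\lambda\bigl(f_\lambda^r(z)-b(\lambda)\bigr)\big|_{\lambda_0}
$$
vanishes at $s$ to order at least $\deg_s(f^r)-1$.
\end{enumerate}
Both conditions are necessary without the assumption of geometric finiteness.
\end{thmx}

When $\deg_s(f^r)=2$, condition~\ref{B2} says that the critical relation persists to first order. Nothing is required of parabolic orbits with multiplier different from $1$, or of critical points that land on parabolic orbits. Although these bifurcations are not detected by $\cY_\lambda$, the generic one is.

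\begin{corollary}\label{families_cor}
In any holomorphic family as above, the parameters with unbounded $\cY_\lambda$ form a residual subset of the bifurcation locus.
\end{corollary}

The proofs start from the residue formula for the derivative of a multiplier, used by Epstein~\cite{Epstein} and Levin~\cite{Levin09}. We estimate its terms by the Koebe theorem, after correcting the perturbation by a coboundary. The closest earlier computations that we know of at parabolic parameters concern the derivative of the Hausdorff dimension near $c=1/4$ and $c=-3/4$~\cite{HZ,Jak}. Multipliers of periodic orbits that follow a homoclinic orbit were used for rigidity questions in~\cite{EvS,JX}. For summable parameters we rely on the transversality theorem of Levin~\cite{Levin02,Levin14} and on Przytycki's method of shrinking neighborhoods~\cite{Prz}.

\subsection*{Open questions}
Our results fall short of a classification on all of $\partial\M$. They do not decide boundedness at a given recurrent parameter that is not summable.
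\begin{enumerate}
\item Are the satellite parabolic parameters the only points of $\partial\M$ with bounded $\cY_c$? The irrationally indifferent and the infinitely renormalizable parameters are the natural test cases.
\item Does $\partial\cX$ meet $\M$ at any point other than $-2$?
\end{enumerate}

\section{On the derivative of a multiplier}\label{formula_section}

Fix a family $\{f_\lambda\}$ and a map $f=f_{\lambda_0}$. Let $J$ be its Julia set and let $P$ be the closure of the union of the forward orbits of its critical values. We write $\nu_\cO$ for $\nu_\cO(\lambda_0)$, and $D(z,r)$ for the disk with center $z$ and radius $r$.

The pullback of a vector field $\xi$ is $f^*\xi=(\xi\circ f)/f'$. The perturbation is described by the meromorphic vector fields
$$
\eta_n:=\frac{\partial_\lambda f_\lambda^n|_{\lambda_0}}{(f^n)'},\qquad \eta:=\eta_1 .
$$
The order of the pole of $\eta_n$ at a point $x$ is at most $\deg_x(f^n)-1$. The chain rule gives
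\begin{equation}\label{cocycle_eq}
\eta_{a+b}=\eta_a+(f^a)^*\eta_b .
\end{equation}

Let $z$ be a repelling periodic point. Its Koenigs coordinate $\phi_z$ vanishes at $z$, linearizes the return map, and is unique up to a constant factor. For a $C^1$ vector field $\xi$ near $z$, let $\nabla_z\xi$ be the $\partial$-derivative of $\xi$ at $z$, computed in this coordinate. In an arbitrary chart,
\begin{equation}\label{nabla_eq}
\nabla_z\xi=\partial\xi(z)+N_z\,\xi(z),\qquad N_z:=\frac{\phi_z''(z)}{\phi_z'(z)} .
\end{equation}
Since $\phi_{f(z)}\circ f$ is a Koenigs coordinate at $z$, we have
\begin{equation}\label{equivariance_eq}
\nabla_z(f^*\xi)=\nabla_{f(z)}\xi .
\end{equation}

\begin{lemma}\label{formula_lemma}
Let $z$ be a point of a repelling orbit $\cO$, and let $f^n(z)=z$. Then for every $C^1$ vector field $\xi$ defined near $\cO$,
$$
n\,\nu_\cO=\nabla_z\eta_n=\sum_{j=0}^{n-1}\nabla_{f^j(z)}(\eta+\xi-f^*\xi).
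$$
\end{lemma}

\begin{proof}
In the coordinate $w=\phi_z$ we have
$$
f_\lambda^n(w)=\rho w+(\lambda-\lambda_0)u(w)+O((\lambda-\lambda_0)^2),
$$
and $\eta_n=u/\rho$. The unperturbed map is linear, so the motion of the fixed point does not affect its multiplier to first order. The logarithmic derivative of this multiplier is therefore $u'(0)/\rho=\nabla_z\eta_n$. Since the multiplier is $\rho_\cO^{n/|\cO|}$, this proves the first equality. The second follows from~\eqref{cocycle_eq} and~\eqref{equivariance_eq}.
\end{proof}

If $\phi_z$ extends univalently to $D(z,r)$, then Bieberbach's inequality gives
\begin{equation}\label{Koebe_eq}
|N_z|\le 4/r .
\end{equation}
We will use two standard sources of such extensions.

\begin{proposition}\label{extension_prop}
\begin{enumerate}[(i)]
\item\label{ext1} If a branch $G$ of $f^{-n}$ maps a disk $U$ compactly into itself, then its fixed point $z$ is a repelling periodic point of $f$, and $\phi_z$ extends univalently to $U$.
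\item\label{ext2} If $z$ is a repelling periodic point, then $\phi_z$ extends univalently to every disk that contains $z$ and is disjoint from $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
In~\ref{ext1}, the Schwarz lemma gives a unique fixed point, which is attracting for $G$. In both cases let $f^n(z)=z$ and $\rho=(f^n)'(z)$. The branches $G_k$ of $f^{-nk}$ that fix $z$ are defined on the whole disk. They form a normal family, by Fatou's theorem on inverse branches. They converge to $z$ near $z$, and hence locally uniformly on the disk. The formula $\phi_z=\rho^k\phi_z\circ G_k$ gives the extension.
\end{proof}

\section{Proof of Theorem~\ref{thm_B}}

\subsection{The conditions are sufficient}

\begin{lemma}\label{bounded_lemma}
If $f$ is geometrically finite and conditions~\ref{B1} and~\ref{B2} hold, then $\cY_{\lambda_0}$ is bounded.
\end{lemma}

In this subsection distances are spherical. A geometrically finite map has no rotation domains and no Cremer points, so every critical orbit in its Fatou set converges to an attracting or parabolic orbit (see~\cite{Milnor}). Let $S$ be the union of the parabolic orbits, the critical points in $J$, and their forward orbits. This set is finite and forward invariant, and it contains $P\cap J$. If $S$ is empty, we put $\dist(z,S)=1$.

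\begin{proposition}\label{distance_prop}
There is $C>0$ such that $\dist(z,S)\le C\dist(z,P)$ for all $z\in J$.
\end{proposition}

\begin{proof}
Outside any neighborhood of the parabolic points, $P\setminus S$ stays at a positive distance from $J$. The remaining points $w\in P\setminus S$ belong to finitely many orbits, which approach the parabolic points along attracting directions. Hence there is $\kappa>0$ such that, for $w$ close to a parabolic point $b$, the disk of radius $\kappa\dist(w,b)$ about $w$ lies in an attracting petal. For $z\in J$ this gives $\dist(z,b)\le(1+1/\kappa)\dist(z,w)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bounded_lemma}]
Let $S'\subset S$ consist of the strictly preperiodic points that land on parabolic orbits. We first choose a holomorphic germ of a vector field $\xi$ at each point of $S$, so that
$$
\zeta:=\eta+\xi-f^*\xi
$$
is holomorphic and vanishes at every point of $S\setminus S'$.

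On an orbit of period $p$ and multiplier $\rho$ through a point $b\in S$, this is a linear system for the values of $\xi$. It reduces to
$$
\eta_p(b)+(1-1/\rho)\,\xi(b)=0 .
$$
For $\rho\ne1$ the solution is $\xi(b)=b'(\lambda_0)$. For $\rho=1$ any value will do, by~\ref{B1}. We take arbitrary holomorphic germs with the resulting values.

At the strictly preperiodic points of $S\setminus S'$ we define $\xi:=f^*\xi-\eta$, by induction on the preperiod. At a non-critical point this preserves holomorphy. At a critical point $s$ of preperiod $r$, it follows from~\eqref{cocycle_eq} that
\begin{equation}\label{germ_eq}
\xi=(f^r)^*\xi-\eta_r=\frac{\xi\circ f^r-\partial_\lambda f^r_\lambda|_{\lambda_0}}{(f^r)'} .
\end{equation}
With $b=f^r(s)$, the function $\xi\circ f^r-b'(\lambda_0)$ vanishes at $s$ to order at least $\deg_s(f^r)$. So~\eqref{germ_eq} is holomorphic exactly when the vanishing condition in~\ref{B2} holds.

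Finally, put $\xi=0$ near $S'$, and extend $\xi$ to a smooth vector field on the sphere. Then $\zeta$ is smooth near $J\setminus S'$ and vanishes on $S\setminus S'$. At $s\in S'$ it has a pole of order at most $\deg_s(f)-1$.

Let $\cO$ be a repelling orbit disjoint from $S$; this excludes only finitely many orbits. For $z\in\cO$, we use the chart obtained by rotating $z$ to the origin. By \eqref{nabla_eq}, \eqref{Koebe_eq} and Propositions~\ref{extension_prop}\ref{ext2} and~\ref{distance_prop},
$$
|\nabla_z\zeta|\le|\partial\zeta(z)|+C\,\frac{|\zeta(z)|}{\dist(z,S)} .
$$
Fix a small neighborhood $V$ of the parabolic orbits, and much smaller disks about the points of $S'$, disjoint from $V$. Outside these disks the right-hand side is uniformly bounded.

Now let $z=f^j(z_0)$ lie in the disk about $s\in S'$, where $z_0\in\cO$ is fixed. Put $\ell=\#S$ and $u=\dist(f^\ell(z),f^\ell(s))$. Then
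$$
|\nabla_z\zeta|\le C\dist(z,s)^{-\deg_s(f)}\le C'/u .
$$
The point $f^\ell(s)$ is parabolic. Under an iterate of $f$ that is tangent to the identity there, the reciprocal of the distance to this point changes by a bounded amount. So the orbit of $f^\ell(z)$ stays in $V$ for at least $\mathrm{const}/u$ steps. Thus $|\nabla_z\zeta|$ is at most a constant times the length of the maximal interval of times spent in $V$ that contains $j+\ell$.

Since $z\notin V$, this interval begins in $(j,j+\ell]$. Each such interval is therefore used for at most $\ell$ values of $j$. Modulo $|\cO|$ the intervals are disjoint, so
$$
\sum_{z\in\cO}|\nabla_z\zeta|\le C''|\cO| .
$$
By Lemma~\ref{formula_lemma}, $|\nu_\cO|\le C''$.
\end{proof}

\subsection{The conditions are necessary}
In this subsection $f$ is an arbitrary map of the family.

\begin{lemma}\label{parabolic_lemma}
If condition~\ref{B1} fails, then $\cY_{\lambda_0}$ is unbounded.
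\end{lemma}

\begin{proof}
Put $F=f^p$. Since $J$ has no isolated points, it meets one of the small repelling petals at $b$. Choose a chart centered at $b$ in which
$$
F(z)=z+z^{L+1}+O(z^{L+2}),\qquad L\ge1,
$$
and this petal points along the positive real axis. By assumption, $\kappa:=\eta_p(0)\neq0$.

Preimages of $b$ are dense in $J$, so there is a point $x$ in the petal with $F^r(x)=b$ for some $r$. Let $M=\deg_x(F^r)$, let $U$ be a disk about $x$ compactly contained in the petal, and let $g$ be the local inverse of $F$ at $b$. Then
$$
g^k=(1+o(1))(Lk)^{-1/L}\qquad\text{uniformly on }U .
$$
For large $k$, we compose $g^k$ with a branch of $F^{-r}$ that takes values near $x$. By Proposition~\ref{extension_prop}\ref{ext1}, the composition has a fixed point $y=y_k$ on a repelling orbit $\cO_k$. As $k\to\infty$, we have $y\to x$ and $N_y=O(1)$.

Put $z_i=F^{r+i}(y)=g^{k-i}(y)$ for $0\le i\le k$. By Lemma~\ref{formula_lemma}, \eqref{cocycle_eq} and~\eqref{equivariance_eq},
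\begin{equation}\label{parabolic_sum_eq}
p(r+k)\,\nu_{\cO_k}=\nabla_y\eta_{pr}+\sum_{i=0}^{k-1}\nabla_{z_i}\eta_p .
\end{equation}
The first term on the right is $O(|y-x|^{-M})=O(1/|z_0|)=O(k)$.

To evaluate the sum, put $w_i=z_iN_{z_i}+L+1$. The relation
$$
N_y=N_{z_0}(F^r)'(y)+\frac{(F^r)''(y)}{(F^r)'(y)}
$$
gives $z_0N_{z_0}\to-(M-1)/M$, that is, $w_0\to L+1/M$. In the same way,
$$
z_{i+1}N_{z_{i+1}}=\frac{F(z_i)}{z_iF'(z_i)}\left(z_iN_{z_i}-\frac{z_iF''(z_i)}{F'(z_i)}\right).
$$
We substitute the expansions
$$
\frac{F(z)}{zF'(z)}=1-Lz^L+O(z^{L+1}),\qquad
\frac{zF''(z)}{F'(z)}=L(L+1)z^L+O(z^{L+1}),
$$
and obtain
$$
z_{i+1}^Lw_{i+1}=\bigl(1+O(z_i^{L+1})\bigr)z_i^Lw_i+O(z_i^{2L+1}).
$$
Since $|z_l|$ is comparable to $(k-l+1)^{-1/L}$, we have
$$
\sum_{l<i}|z_l|^{L+1}=O(|z_i|),\qquad \sum_{l<i}|z_l|^{2L+1}=O(|z_i|^{L+1}).
$$
It follows that $w_i=(z_0/z_i)^Lw_0+O(|z_i|)$, uniformly in $i$ and $k$. By~\eqref{nabla_eq},
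$$
\nabla_{z_i}\eta_p=\frac{\kappa}{z_i}\left(\Bigl(\frac{z_0}{z_i}\Bigr)^Lw_0-L-1\right)+O(1).
$$
Summing over $i$, with $t=(k-i)/k$, we see that~\eqref{parabolic_sum_eq} equals
$$
\kappa\,k\,(Lk)^{1/L}\left(\int_0^1t^{1/L}\Bigl(\bigl(L+\tfrac1M\bigr)t-L-1\Bigr)\,dt+o(1)\right).
$$
The integrand is negative on $(0,1)$. Hence $|\nu_{\cO_k}|$ is comparable to $k^{1/L}$.
\end{proof}

\begin{lemma}\label{prerepelling_lemma}
If condition~\ref{B2} fails, then $\cY_{\lambda_0}$ is unbounded.
\end{lemma}

\begin{proof}
Let $s$, $r$ and $b$ violate~\ref{B2}. Let $p$ be the period of $b$, and put $F=f^p$. We work in a small round disk $U_0$ about $b$ in the Koenigs coordinate of $b$, where the local inverse $g$ of $F$ is a linear contraction. Let $\xi$ be the constant vector field on $U_0$ with value $b'(\lambda_0)$. Then $\zeta=\eta_p+\xi-F^*\xi$ is holomorphic on $g(U_0)$ and vanishes at $b$.

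As we observed after~\eqref{germ_eq}, the germ $\xi_s=(f^r)^*\xi-\eta_r$ has a pole at $s$. Choose $x\in U_0\setminus\{b\}$ with $f^a(x)=s$ for some $a\ge1$, and put $R=a+r$. The germ
$$
\xi_x:=(f^R)^*\xi-\eta_R=(f^a)^*\xi_s-\eta_a
$$
has a pole at $x$. Indeed, if $e=\deg_x(f^a)$, then $(f^a)^*\xi_s$ has a pole of order at least $2e-1$, while the pole of $\eta_a$ has order at most $e-1$.

Let $U\Subset U_0\setminus\{b\}$ be a disk about $x$. As in the previous proof, $g^k$ followed by a branch of $f^{-R}$ has a fixed point $y\in U\setminus\{x\}$ on a repelling orbit $\cO_k$. Here $N_y=O(1)$, and $y\to x$ exponentially fast as $k\to\infty$. Put $z_i=g^{k-i}(y)$, so that $z_0=f^R(y)$ and $z_k=y$. Lemma~\ref{formula_lemma} and~\eqref{equivariance_eq} give
\begin{align*}
(R+pk)\,\nu_{\cO_k}&=\nabla_y\eta_R+\sum_{i=0}^{k-1}\nabla_{z_i}(\zeta-\xi+F^*\xi)\\
&=-\nabla_y\xi_x+\nabla_y\xi+\sum_{i=0}^{k-1}\nabla_{z_i}\zeta .
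\end{align*}
The coordinate $\phi_{z_i}$ is univalent on $g^{k-i}(U)$, so $N_{z_i}=O(1/|z_i-b|)$ and $\nabla_{z_i}\zeta=O(1)$. Also $\nabla_y\xi=O(1)$. On the other hand, $|\nabla_y\xi_x|\ge\mathrm{const}\,|y-x|^{-2}$ for large $k$, and this grows exponentially. Hence $\nu_{\cO_k}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_B}]
Combine Lemmas~\ref{bounded_lemma}, \ref{parabolic_lemma} and~\ref{prerepelling_lemma}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{families_cor}]
We use the standard characterizations of stability~\cite[Chapter~4]{McM}. On a small disk of stable parameters every repelling orbit stays repelling. The functions $|\cO|^{-1}\log|\rho_\cO|$ are harmonic and uniformly bounded there, so their gradients at the center are uniformly bounded. Thus $\cY_\lambda$ is bounded at every stable parameter.

Let $W$ be an open set meeting the bifurcation locus. This locus has no isolated points. So, after shrinking $W$, we may assume that the critical points and five distinct repelling periodic points $b_1,\dots,b_5$ depend holomorphically on $\lambda\in W$. For some critical point $s(\lambda)$, the maps $\lambda\mapsto f_\lambda^n(s(\lambda))$ do not form a normal family on $W$.

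By Zalcman's lemma, rescalings of these maps near some $\lambda_*\in W$ converge to a non-constant meromorphic function on $\bbC$. Such a function has at most four totally ramified values, so it takes some value $b_j(\lambda_*)$ with multiplicity one. By Hurwitz's theorem, $f_\lambda^n(s(\lambda))-b_j(\lambda)$ has a simple zero in $W$ for some $n$. Condition~\ref{B2} fails at this zero, so $\cY_\lambda$ is unbounded there.

Finally, the set of parameters with $\sup_\cO|\nu_\cO(\lambda)|>R$ is open for every $R$. So the parameters with unbounded $\cY_\lambda$ form a dense $G_\delta$ subset of the bifurcation locus.
\end{proof}

\section{Proof of Theorem~\ref{thm_A}}

We return to the quadratic family. Until the final proof, $c\in\M$ is a summable parameter and $f=f_c$. Then $0$ is a non-periodic point of $J$, and $f$ has no parabolic orbit. Put
$$
c_k=f^k(0),\qquad \Lambda_j=(f^j)'(c),\qquad\text{so that}\quad\Lambda_k=2c_k\Lambda_{k-1}.
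$$
Levin's transversality theorem~\cite{Levin02,Levin14} states that at every summable parameter
$$
\beta:=\sum_{j=0}^\infty\frac1{\Lambda_j}\ne0 .
$$

\subsection{Following the critical orbit}

We first compute the contribution to Lemma~\ref{formula_lemma} of an orbit segment that starts near $0$ and follows the critical orbit. Call a pair $(t,R)$, with $t\ge1$ and $0<R\le1$, \textit{admissible} if the branch $h$ of $f^{-(t-1)}$ sending $c_t$ to $c$ extends to $D(c_t,R)$. In that case we put $r=R/|\Lambda_{t-1}|$.

\begin{lemma}\label{shadow_lemma}
Along any sequence of admissible pairs with $t\to\infty$, we have $tr\to0$. Moreover, uniformly over the repelling periodic points $z$ with $|z|^2\le r/16$,
$$
2z^2\,\nabla_z\eta_t=(\beta+o(1))(zN_z-1)+o(1).
$$
\end{lemma}

\begin{proof}
By the Koebe one-quarter theorem, the image of $h$ contains $D(c,r/4)$. For $j<t$, the iterate $f^j$ is univalent on this disk. It takes values in $D(0,3)$, since $D(c_t,R)\subset D(0,3)$ and $f^{-1}(D(0,3))\subset D(0,3)$. By Cauchy's estimate, $r\le12/|\Lambda_j|$. Summing over $\lfloor t/2\rfloor\le j<t$ and using summability, we get $tr\to0$.

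We have
$$
\eta_t(z)=\frac{B(z^2+c)}{2z},\qquad B(w):=\sum_{j=0}^{t-1}\frac1{(f^j)'(w)} .
$$
By the Koebe distortion theorem, the $j$-th term of $B$ is $O(1/|\Lambda_j|)$ on $D(c,r/8)$. Since $r\to0$, dominated convergence shows that $B-\beta\to0$ uniformly on this disk. Hence $rB'\to0$ uniformly for $|w-c|\le r/16$. It remains to note that, by~\eqref{nabla_eq},
$$
2z^2\,\nabla_z\eta_t=2z^2B'(z^2+c)+B(z^2+c)(zN_z-1).\qedhere
$$
\end{proof}

\subsection{A non-recurrent critical point}

\begin{lemma}\label{nonrecurrent_lemma}
If $0$ is not recurrent, then $\cY_c$ is unbounded.
\end{lemma}

\begin{proof}
We have $0\notin P$, and $P$ is an expanding set by Ma\~n\'e's theorem~\cite{Mane}. Hence there is $R>0$ such that $(t,R)$ is admissible for all $t$. Let $t\to\infty$ along a sequence for which $c_t$ converges to a point $x\in J$. Choose a point $y$ and an integer $a\ge1$ with
$$
0<|y-x|<R/100,\qquad f^a(y)=0 .
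$$
A branch $G_0$ of $f^{-a}$ maps a small disk $V$ about $0$ into $D(y,|y-x|/10)$.

For large $t$, the latter disk lies in $D(c_t,R/50)$ and avoids $c_t$. So $G=\sqrt{h-c}$ is a branch of $f^{-t}$ on it, and $|G|^2\le r/16$ by the Koebe theorem. Since $r\to0$, Proposition~\ref{extension_prop}\ref{ext1} applies to $G\circ G_0$. It gives a point $z$ on a repelling orbit $\cO$, with $|z|^2\le r/16$ and $N_z=O(1)$. By Lemmas~\ref{formula_lemma} and~\ref{shadow_lemma},
$$
(t+a)\,\nu_\cO=\nabla_z\eta_t+\nabla_{G_0(z)}\eta_a=-\frac{\beta+o(1)}{2z^2}+O(1).
$$
Since $\beta\ne0$ and $t|z|^2\to0$, we conclude that $\nu_\cO\to\infty$.
\end{proof}

\subsection{A recurrent critical point}

\begin{lemma}\label{recurrent_lemma}
If $0$ is recurrent, then $\cY_c=\bbC$.
\end{lemma}

We will construct periodic orbits with three distinguished returns near $0$, at three different scales. The deepest return determines $\nu_\cO$ to leading order. The choices of square roots at the other two rotate this value by powers of $i$.

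For $\sigma>0$, let $t(\sigma)$ be the first $t\ge1$ with $|c_t|<\sigma$. Then $t(\sigma)\to\infty$ as $\sigma\to0$. The next proposition is a form of the backward contraction property of Rivera-Letelier~\cite{RL}. We include its proof by shrinking neighborhoods.

\begin{proposition}\label{contraction_prop}
For every $K\ge1$, the pair $(t(\sigma),K\sigma)$ is admissible for all sufficiently small $\sigma$.
\end{proposition}

\begin{proof}
Choose positive numbers $\omega_n\to\infty$ such that the numbers $\delta_n=\omega_n/|\Lambda_n|$ satisfy $\sum_{n\ge1}\delta_n\le1/2$. Put
$$
t=t(\sigma),\qquad R_0=2K\sigma,\qquad R_n=(1-\delta_n)R_{n-1}\ge K\sigma .
$$
Let $U_n$ be the component of $f^{-n}(D(c_t,R_n))$ that contains $c_{t-n}$. Since $f(U_n)\subset U_{n-1}$, it suffices to show that $0\notin U_n$ for $1\le n<t$.

Suppose that $n$ is the first index for which this fails. Then a branch $H$ of $f^{-(n-1)}$ maps $D(c_t,R_{n-1})$ onto $U_{n-1}$. We have $c_n\in D(c_t,R_n)$, $H(c_n)=c$ and $H'(c_n)=1/\Lambda_{n-1}$. Every univalent function $\psi$ on the unit disk with $\psi(0)=0$ satisfies $|\psi(u)|\le2|\psi'(u)|/(1-|u|)$. Therefore
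$$
|c_{t-n}|^2=|H(c_t)-H(c_n)|\le\frac{2R_0}{\delta_n|\Lambda_{n-1}|}=\frac{4R_0|c_n|}{\omega_n}\le\frac{32K^2\sigma^2}{\omega_n},
$$
where we used $|c_n|\le4K\sigma$. This last inequality also forces $n$ to be large when $\sigma$ is small. Hence $|c_{t-n}|<\sigma$, which contradicts the definition of $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{recurrent_lemma}]
All asymptotics below refer to a sequence $\sigma_1\to0$. For an admissible pair $(t,R)$, the Koebe theorem gives
\begin{equation}\label{linear_eq}
h(u)-c=(1+o(1))\,\frac{u-c_t}{\Lambda_{t-1}}\qquad\text{when }|u-c_t|=o(R).
\end{equation}

\underline{\textit{The first return}}. Put $t_1=t(\sigma_1)$. By Proposition~\ref{contraction_prop}, there are admissible pairs $(t_1,R_1)$ with $\sigma_1=o(R_1)$. Let $y_1$ be either solution of
$$
y_1^2=-\frac{c_{t_1}}{\Lambda_{t_1-1}}=-\frac{2c_{t_1}^2}{\Lambda_{t_1}} .
$$
Since $\Lambda_{t_1}\to\infty$, we have $y_1=o(c_{t_1})$. Put
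$$
V_0=D(0,|c_{t_1}|/10),\qquad V_1=D(y_1,|y_1|/10).
$$
By~\eqref{linear_eq}, there is a branch $G_1\colon V_0\to V_1$ of $f^{-t_1}$ with
$$
G_1(u)=(1+o(1))\,y_1\sqrt{1-u/c_{t_1}},
$$
where the root is the principal one.

\underline{\textit{The second and third returns}}. Let $j\in\{2,3\}$, and suppose that $y_{j-1}\to0$ has been defined. Put
$$
\sigma_j=|y_{j-1}|/K,\qquad R_j=K|y_{j-1}|,\qquad t_j=t(\sigma_j).
$$
By Proposition~\ref{contraction_prop}, the pairs $(t_j,R_j)$ are admissible if $K$ tends to infinity slowly enough. These choices depend on $y_{j-1}$ only through its modulus. Let $y_j$ be either solution of
$$
y_j^2=\frac{y_{j-1}}{\Lambda_{t_j-1}}=\frac{2y_{j-1}c_{t_j}}{\Lambda_{t_j}},
$$
and put $V_j=D(y_j,|y_j|/10)$. Then $c_{t_j}=o(y_{j-1})$ and $y_j=o(y_{j-1})$. By~\eqref{linear_eq}, there is a branch $G_j\colon V_{j-1}\to V_j$ of $f^{-t_j}$ with
$$
G_j(u)=(1+o(1))\,y_j\sqrt{u/y_{j-1}} .
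$$

\underline{\textit{The periodic orbits}}. The composition $G_3\circ G_2\circ G_1$ maps $V_0$ into $V_3\Subset V_0$. Let $z_3$ be its fixed point and let $\cO$ be the corresponding repelling orbit. Put $z_1=G_1(z_3)$ and $z_2=G_2(z_1)$. Since $z_3=o(c_{t_1})$, the formulas for the maps $G_j$ give, successively,
$$
z_j=(1+o(1))\,y_j,\qquad j=1,2,3 .
$$
With $n=t_1+t_2+t_3$, Lemma~\ref{formula_lemma}, \eqref{cocycle_eq} and~\eqref{equivariance_eq} give
$$
n\,\nu_\cO=\nabla_{z_1}\eta_{t_1}+\nabla_{z_2}\eta_{t_2}+\nabla_{z_3}\eta_{t_3}.
$$

The coordinate $\phi_{z_3}$ is univalent on $V_0$, so $z_3N_{z_3}\to0$. The coordinates $\phi_{z_1}$ and $\phi_{z_2}$ are univalent on $G_1(V_0)$ and $G_2(G_1(V_0))$. By the formulas for $G_1$ and $G_2$, these domains contain disks about $z_1$ and $z_2$ of radii comparable to $|z_1|$ and $|z_2|$. Hence $z_jN_{z_j}=O(1)$ for $j=1,2$.

Let $r_j=R_j/|\Lambda_{t_j-1}|$. By construction, $|y_j|^2=o(r_j)$, so Lemma~\ref{shadow_lemma} applies to all three terms. The first two are $O(|y_2|^{-2})=o(|y_3|^{-2})$, and we obtain
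$$
\nu_\cO=-\frac{\beta+o(1)}{2n\,y_3^2}.
$$
The same lemma gives $t_j|y_j|^2\to0$ for each $j$. Hence $n|y_3|^2\to0$.

\underline{\textit{The four directions}}. The point $y_1$ has two possible values, which differ by a sign. So $y_2$ has four possible values, which differ by powers of $i$, and the same is true of $y_3^2$. The number $n$ is the same for all of these choices. We have therefore found four points of $\cY_c$ of the form
$$
(1+o(1))\,i^k\,w,\qquad k=0,1,2,3,\qquad\text{where } w\to\infty .
$$
Their convex hull eventually contains any given disk. Since $0$ is recurrent, $c\ne-2$, so $\cY_c$ is convex by Theorem~\ref{FG_theorem}. Hence $\cY_c=\bbC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
If $c$ is parabolic, then both critical points of $f_c$, namely $0$ and $\infty$, lie in the Fatou set. So $f_c$ is geometrically finite, and condition~\ref{B2} of Theorem~\ref{thm_B} is vacuous. The parabolic orbit is unique. If $c$ is satellite, then condition~\ref{B1} is vacuous as well, and $\cY_c$ is bounded.

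If $c$ is primitive, with a parabolic point $b$ of period $p$, then $\partial_cf_c^p(b)\ne0$ by a theorem of Douady and Hubbard~\cite{DH} (see also~\cite{BT}). So condition~\ref{B1} fails and $\cY_c$ is unbounded. This proves part~\ref{A1}.

Parts~\ref{A2} and~\ref{A3} follow from Lemmas~\ref{nonrecurrent_lemma} and~\ref{recurrent_lemma}.
\end{proof}

\end{document}
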